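\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ann}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\title{A Short Proof of the Sharp Nodal Measure Bound for\\
Clamped Plate Eigenfunctions in Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu, Tian and Yang recently showed that, on a bounded connected
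$C^\infty$ domain in $\R^n$, a clamped eigenfunction of $\Delta^2$ with
eigenvalue $\lambda$ has nodal measure at most $C\lambda^{1/4}$. We give
a short proof of their theorem that uses neither pseudodifferential
operators nor Carleman estimates with boundary terms.

We cut the eigenfunction off at distance $1/\tau$ from the boundary and
apply the classical interior Carleman estimate with parameter $\tau$.
A Hardy inequality and a Liouville theorem in the half-space show that
the cutoff error can be absorbed. The result is a three-ball inequality
up to the boundary with an almost optimal exponent, which suffices for a
subdivision argument on boundary cubes.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is a bounded connected domain with
$C^\infty$ boundary and outward normal $\nu$, and $u\not\equiv0$ is a
real solution of
\begin{equation}\label{problem}
 \begin{cases}
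  \Delta^2u=\lambda u&\text{in }\Omega,\\[1mm]
  u=\partial_\nu u=0&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
We are interested in the size of $Z_u=\{x\in\Omega:u(x)=0\}$.

For the Laplacian on a closed manifold, Yau's conjecture predicts nodal
measure of order $\sqrt\lambda$. It holds for analytic metrics by the
work of Donnelly and Fefferman \cite{DF88}; see also Lin \cite{Lin91}.
For smooth metrics, Logunov \cite{LogUpper,LogLower} obtained the
predicted lower bound and a polynomial upper bound, and counterexamples
to the predicted upper bound have been announced in \cite{OpenAI26}.
In a Euclidean domain eigenfunctions are analytic in the interior, so
the difficulty lies at the boundary. Logunov, Malinnikova, Nadirashvili
and Nazarov \cite{LMNN} overcame it for the Dirichlet Laplacian on $C^1$
domains.

For higher-order operators, sharp upper bounds in the analytic category
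are due to Kukavica \cite{Kukavica} and to Lin and Zhu \cite{LZ}.
Tian and Yang \cite{TY22} treated certain piecewise analytic boundaries.
Without analyticity one needs quantitative unique continuation at a
clamped boundary. In the plane this was obtained in \cite{ARV,MRV} from
a reflection, a Carleman estimate and Hardy's inequality. In all
dimensions, boundary Carleman estimates were proved by microlocal methods
by Le Rousseau and Robbiano \cite{LRR} and by Le Rousseau and Zongo
\cite{LRZ}.

The following theorem is due to Liu, Tian and Yang \cite{LTY}. Liu and
Tian \cite{LT} have since extended it to mixed boundary conditions, using
the Carleman estimates of \cite{LTY}.

\begin{theorem}\label{main}
Suppose that $n\ge2$ and that $\Omega\subset\R^n$ is bounded, connected
and of class $C^\infty$. There is a constant $C_\Omega$ such that every
nonzero real solution $u\in H^4(\Omega)\cap H_0^2(\Omega)$ of
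\eqref{problem} satisfies
\begin{equation*}
 \HH^{n-1}(Z_u)\le C_\Omega\lambda^{1/4}.
\end{equation*}
\end{theorem}

The proof in \cite{LTY} rests on a doubling estimate that is uniform over
all scales. That estimate comes from matching two boundary Carleman
inequalities. One is proved by a semiclassical factorization, with
polynomial control of degenerating constants, and the other has a
singular weight and is proved by reflection. We give a proof of
Theorem~\ref{main} that needs neither of them. It does not recover the
uniform doubling estimate: we use only a three-ball inequality for fixed
ratios of the radii.

Let $k=\lambda^{1/4}$, and let $\tau\gg1+k$ be the Carleman parameter.
Cutting $u$ off at distance $1/\tau$ from the boundary produces an error
of size $\tau^4$, whereas the interior Carleman estimate gains only
$\tau^3$. Two observations close this gap. First, if the weight increases
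into the domain, the antisymmetric part of the conjugated Laplacian
satisfies a Hardy inequality. This raises the gain to $\tau^4$ at
distances comparable to $1/\tau$. Second, on the scale $1/\tau$ the
function $u$ is almost a clamped biharmonic function in a half-space,
and such a function cannot decay exponentially away from the boundary.
By compactness, the error therefore carries an arbitrarily small
constant. The clamped conditions enter only here and in elliptic
regularity.

This way of reaching the boundary is the new part of the paper, and the
other ideas have the following sources. The interior Carleman computation
is classical \cite[Chapter~VIII]{Hormander}. Deriving an estimate from a
Liouville theorem by blow-up is a standard device, as in \cite{Simon}.
The harmonic function used in our Liouville theorem comes from Duffin's
reflection formula \cite{Duffin}. From \cite{LMNN} we take the inward
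shift of the center and the observation that monotonicity of the doubling
index up to a factor $1+\varepsilon$ is enough. The subdivision argument
goes back to \cite{LogUpper,LMNN}, and we follow its form in \cite{LTY},
where a boundary point with large Cauchy data selects the good subcube.
The only results we quote without proof are elliptic regularity, interior
analyticity, and textbook facts such as Jensen's formula and the area
formula.

Section~\ref{sec2} recalls the regularity estimates and treats the
boundary layer. Section~\ref{sec3} gives the Carleman estimate, and
Section~\ref{sec4} the three-ball and doubling inequalities.
Theorem~\ref{main} is proved in Section~\ref{sec5}.

\section{Regularity and the boundary layer}\label{sec2}

Since $\lambda\|u\|_2^2=\|\Delta u\|_2^2\ge c_\Omega\|u\|_2^2$, the number
$k=\lambda^{1/4}$ is bounded below by a positive constant. Constants may
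depend on $\Omega$ and on parameters that have been fixed, but never on
$u$, $k$ or $\tau$. Put
\begin{equation*}
 M(x,r)=\sup_{\Omega\cap B_r(x)}|u|,\qquad x\in\overline\Omega .
\end{equation*}

Fix $d\in C^\infty(\R^n)$ with bounded derivatives such that
$\Omega=\{d>0\}$ and $d$ is the signed distance near $\partial\Omega$.
To \emph{rescale by $r\in(0,1]$ about $x_0$} means to set
\begin{equation*}
 D=r^{-1}(\Omega-x_0),\qquad v(y)=u(x_0+ry),\qquad
 d_r(y)=r^{-1}d(x_0+ry),\qquad \mu=kr.
\end{equation*}
Then $D=\{d_r>0\}$, $\Delta^2v=\mu^4v$ in $D$, and
\begin{equation}\label{dr}
 |\nabla^jd_r|\le C_jr^{j-1}\qquad(j\ge1).
\end{equation}

The local estimates of Agmon, Douglis and Nirenberg \cite{ADN} for the
clamped problem show that $u\in C^\infty(\overline\Omega)$. Applied to $v$
when $\mu\le1$, they give, for $x\in\overline\Omega$ and $j\ge0$,
\begin{equation}\label{adn}
 r^j|\nabla^ju(x)|\le C_jr^{-n/2}\|u\|_{L^2(\Omega\cap B_r(x))},
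 \qquad 0<r\le\min\{1,1/k\}.
\end{equation}
For arbitrary $0<r\le1$, we use \eqref{adn} at radius $r/(1+kr)$ to get
\begin{align}
 r^j|\nabla^ju(x)|&\le C_j(1+kr)^jM(x,r),\label{reg}\\
 |u(x)|&\le C(1+kr)^{n/2}r^{-n/2}\|u\|_{L^2(\Omega\cap B_r(x))}.
 \label{sup}
\end{align}

As in \cite{LTY}, the function $\exp(e^{i\pi/4}ks)u(x)$ is annihilated by
the homogeneous elliptic operator $\Delta_x^2+\partial_s^4$. The interior
analytic estimates \cite{MN} for this operator provide
$\rho_0=\rho_0(n)\in(0,1)$ such that, whenever $B_r(x)\subset\Omega$,
the function $u$ extends holomorphically with
\begin{equation}\label{hol}
 |u(\zeta)|\le Ce^{kr}M(x,r),\qquad
 \zeta\in\mathbb C^n,\quad|\zeta-x|<\rho_0r.
\end{equation}
In particular, $u$ is analytic in $\Omega$, and $M(x,r)>0$ for all
$x\in\overline\Omega$ and $r>0$.

\begin{lemma}[Liouville theorem]\label{liouville}
Let $U\in C^\infty(\overline{\R^n_+})$ be biharmonic, with
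$U=\partial_nU=0$ on $\{z_n=0\}$. Suppose that, for some $m\ge0$ and some
$\xi\in\R^n$ with $\xi_n>0$,
\begin{equation}\label{decay}
 |\nabla^jU(z)|\le C_j(1+|z|)^me^{-\xi\cdot z}\qquad\text{for all }j\ge0.
\end{equation}
Then $U=0$.
\end{lemma}

\begin{proof}
Write $z=(y,t)$. We first show that a harmonic function $W$ that
satisfies \eqref{decay}, for some $m$, and vanishes at $t=0$ is zero. Set
\begin{equation*}
 g_\sigma(y)=\int_0^\infty W(y,t)\sin(\sigma t)\,dt .
\end{equation*}
Integrating by parts twice gives $\Delta_yg_\sigma=\sigma^2g_\sigma$, and
$|g_\sigma(y)|\le C(1+|y|)^me^{|\xi||y|}$. The function
$b(y)=\sum_i\cosh(\sigma y_i)$ solves the same equation, and
$g_\sigma/b\to0$ at infinity if $\sigma>\sqrt n\,|\xi|$. For such
$\sigma$, the maximum principle gives $|g_\sigma|\le\varepsilon b$ for
every $\varepsilon>0$, so $g_\sigma=0$. Because $\xi_n>0$, the function
$\sigma\mapsto g_\sigma(y)$ is analytic on $\R$. It therefore vanishes
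identically, and $W=0$.

Now $W=2\partial_tU-t\Delta U$ is harmonic and vanishes at $t=0$, so
$W=0$. At $t=0$ we have $\partial_t^2U=\Delta U$, and hence
$\Delta U=\partial_tW=0$ there. The first paragraph now gives
$\Delta U=0$, and then $U=0$.
\end{proof}

\begin{lemma}[Boundary layer]\label{layer}
Given $\Lambda\ge1$ and $\varepsilon>0$, there is
$K=K(\Omega,\Lambda,\varepsilon)\ge1$ with the following property. Let
$x\in\overline\Omega$, $h>0$ and $\xi\in\R^n$ satisfy
\begin{equation*}
 h(1+k)\le K^{-1},\qquad d(x)\le2h,\qquad
 |\xi|\le\Lambda,\qquad \xi\cdot\nabla d(x)\ge\Lambda^{-1}.
\end{equation*}
Then $U(z)=u(x+hz)$ satisfies
\begin{equation}\label{layer-est}
 \sum_{j=0}^3|\nabla^jU(0)|^2\le\varepsilon
 \int_{\{|z|<K,\ x+hz\in\Omega\}}
 \frac{e^{2\xi\cdot z}\,U(z)^2}{(1+|z|)^{n+1}}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{layer-est} fails for $K=i=1,2,\dots$, with data
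$u_i,k_i,x_i,h_i,\xi_i$. Normalize $U_i$ so that the left side equals $1$.
The integral is then less than $1/\varepsilon$. The function $U_i$ is
defined on $D_i=\{d_i>0\}$, where $d_i(z)=h_i^{-1}d(x_i+h_iz)$. After
rotations and passage to a subsequence, \eqref{dr} gives
\begin{equation*}
 d_i(z)\to z_n+s\quad\text{in }C^\infty_{\rm loc},\qquad 0\le s\le2,
 \qquad \xi_i\to\xi,\qquad \xi_n\ge\Lambda^{-1}.
\end{equation*}
For $z\in\overline{D_i}$ with $|z|\le i-1$, estimate \eqref{adn} at radius
$h_i$ yields
\begin{equation*}
 |\nabla^jU_i(z)|\le C_j\|U_i\|_{L^2(D_i\cap B_1(z))}
 \le C_{j,\Lambda,\varepsilon}(1+|z|)^{(n+1)/2}e^{-\xi_i\cdot z}.
\end{equation*}
Flatten the boundaries by the maps $z\mapsto(z',d_i(z))$, which converge
to a translation, and apply the Arzel\`a--Ascoli theorem. A subsequence
converges with all derivatives, locally up to the boundary, to a function
$U$ on $\{z_n\ge-s\}$. This function is clamped and satisfies
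\eqref{decay}. It is biharmonic because $h_ik_i\to0$. By
Lemma~\ref{liouville} it vanishes, contradicting
$\sum_{j\le3}|\nabla^jU(0)|^2=1$.
\end{proof}

\section{The interior Carleman estimate}\label{sec3}

Fix $\beta>0$ and a compact annulus $\Ann\subset\R^n\setminus\{0\}$
centered at the origin, with interior $\Ann^\circ$. Put
\begin{equation*}
 \phi(y)=|y|^{-\beta},\qquad P=\Delta^2-\mu^4=(\Delta+\mu^2)(\Delta-\mu^2).
\end{equation*}
All functions in this section are real, and $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $L^2(\R^n)$.

\begin{theorem}\label{carleman}
\textup{(i)} If $\mu\ge0$, $\tau\ge C(1+\mu)$, and $f\in H^4(\R^n)$ is
supported in $\Ann^\circ$, then
\begin{equation}\label{car1}
 \tau^3\|e^{\tau\phi}f\|\le C\|e^{\tau\phi}Pf\|.
\end{equation}
\textup{(ii)} For each $\eta>0$ there are $r_0,\gamma,c,C>0$ as follows.
Rescale by $r\le r_0$ about a point $x_0$ with $d(x_0)\ge\eta r$, and set
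$\Psi=\phi-2\gamma d_r$. Then
\begin{equation}\label{transversal}
 \nabla\Psi\cdot\nabla d_r\ge c\qquad\text{on }\Ann\cap\{d_r\le\eta/2\},
\end{equation}
and, for $\tau\ge C(1+\mu)$ and $f\in C_c^\infty(D\cap\Ann^\circ)$,
\begin{equation}\label{car2}
 \tau^4\|e^{\tau\Psi}f\|\le C\|e^{\tau\phi}Pf\|.
\end{equation}
\end{theorem}

We begin with the usual second-order estimate, retaining the
antisymmetric part.

\begin{lemma}\label{second}
There are $\gamma_0,C>0$ with the following property. Let $\psi$ be
smooth with $\|\nabla(\psi-\phi)\|_{C^3(\Ann)}\le\gamma_0$, and put
$X=-\tau(2\nabla\psi\cdot\nabla+\Delta\psi)$. For $\tau\ge C(1+\mu)$,
$w\in C_c^\infty(\Ann^\circ)$ and $z=e^{\tau\psi}w$,
\begin{equation}\label{car-second}
 \tau^{3/2}\|z\|+\|Xz\|\le C\|e^{\tau\psi}(\Delta\pm\mu^2)w\|.
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\phi$ has radial eigenvalue
$\beta(\beta+1)|y|^{-\beta-2}$ and tangential eigenvalue
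$-\beta|y|^{-\beta-2}$. Put $\omega=\beta(1+\beta/2)|y|^{-\beta-2}$.
If $\gamma_0$ is small, then on $\Ann$
\begin{equation}\label{convex}
 \nabla^2\psi+\omega I\ge0,\qquad
 \nabla^2\psi(\nabla\psi,\nabla\psi)-\omega|\nabla\psi|^2\ge c_0>0,
\end{equation}
since both expressions are strictly positive for $\psi=\phi$. We have
\begin{equation*}
 e^{\tau\psi}(\Delta\pm\mu^2)w=Sz+Xz,\qquad
 S=\Delta+\tau^2|\nabla\psi|^2\pm\mu^2 .
\end{equation*}
Integration by parts gives
\begin{align*}
 2(Sz,Xz)&=\int 4\tau\nabla^2\psi(\nabla z,\nabla z)
  +\bigl(4\tau^3\nabla^2\psi(\nabla\psi,\nabla\psi)-\tau\Delta^2\psi\bigr)z^2,\\
 (Sz,\omega z)&=\int-\omega|\nabla z|^2
  +\bigl(\omega\tau^2|\nabla\psi|^2\pm\omega\mu^2+\tfrac12\Delta\omega\bigr)z^2.
\end{align*}
By \eqref{convex},
$2(Sz,Xz)-4\tau(Sz,\omega z)\ge(4c_0\tau^3-C\tau(1+\mu^2))\|z\|^2$.
Also $\|Sz\|^2+4\tau(Sz,\omega z)\ge-4\tau^2\|\omega z\|^2$. Adding these
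inequalities, we obtain
\begin{equation*}
 \|Sz+Xz\|^2\ge\|Xz\|^2+\bigl(4c_0\tau^3-C\tau^2-C\tau\mu^2\bigr)\|z\|^2,
\end{equation*}
and \eqref{car-second} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{carleman}]
For (i), apply Lemma~\ref{second} with $\psi=\phi$ to each factor of $P$
and use density. We turn to (ii).

\step{Step 1. Transversality.}
On $\Ann\cap\{d_r\le\eta/2\}$, Taylor's formula and \eqref{dr} give
\begin{equation*}
 -y\cdot\nabla d_r(y)=d_r(0)-d_r(y)+O(r)\ge\eta/4
\end{equation*}
if $r_0$ is small. Thus $\nabla\phi\cdot\nabla d_r\ge2c>0$ on this set.
By \eqref{dr}, we can fix $\gamma>0$ so small that each of the weights
$\phi$, $\phi-\gamma d_r$ and $\Psi$ satisfies \eqref{transversal} and the
hypothesis of Lemma~\ref{second}.

\step{Step 2. A Hardy inequality.}
Let $\psi$ be one of these weights, let
$w\in C_c^\infty(D\cap\Ann^\circ)$, and put $z=e^{\tau\psi}w$. Since
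$zXz=-\tau\operatorname{div}(z^2\nabla\psi)$,
\begin{equation*}
 \tau\int\frac{\nabla\psi\cdot\nabla d_r}{d_r^2}\,z^2
 =-(Xz,z/d_r)\le\|Xz\|\,\|z/d_r\|.
\end{equation*}
Use transversality where $d_r\le\eta/2$, and the bound $1/d_r\le2/\eta$
elsewhere. This gives
$c\tau\|z/d_r\|^2\le\|Xz\|\,\|z/d_r\|+C\tau\|z\|^2$. Hence, by
\eqref{car-second},
\begin{equation}\label{hardy}
 \tau\|e^{\tau\psi}w/d_r\|\le C\|e^{\tau\psi}(\Delta\pm\mu^2)w\|.
\end{equation}

\step{Step 3. Iteration.}
Put $\psi=\phi-\gamma d_r$ and $w=(\Delta-\mu^2)f$. In $D$ we have
$e^{-\gamma\tau d_r}\le(\gamma\tau d_r)^{-1}$. Using this inequality and
\eqref{hardy} alternately, we get
\begin{equation*}
 \tau^4\|e^{\tau\Psi}f\|
 \le C\tau^3\|e^{\tau\psi}f/d_r\|
 \le C\tau^2\|e^{\tau\psi}w\|
 \le C\tau\|e^{\tau\phi}w/d_r\|
 \le C\|e^{\tau\phi}Pf\|.\qedhere
\end{equation*}
\end{proof}

\section{Three balls and boundary doubling}\label{sec4}

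For $x\in\overline\Omega$ and $r>0$, the doubling index is
\begin{equation*}
 N(x,r)=\log\frac{M(x,2r)}{M(x,r)}\ge0 .
\end{equation*}

\begin{theorem}[Three balls up to the boundary]\label{three}
Let $0<a_1<a_2<a_3$ and $0<\alpha<\log(a_3/a_2)/\log(a_3/a_1)$. There are
$r_0,C>0$, depending only on these numbers and on $\Omega$, such that
\begin{equation*}
 M(x,a_2r)\le Ce^{Ckr}M(x,a_1r)^\alpha M(x,a_3r)^{1-\alpha},
 \qquad x\in\overline\Omega,\quad 0<r\le r_0.
\end{equation*}
\end{theorem}

\begin{corollary}[Doubling and global lower bound]\label{doubling}
Let $\varepsilon,\delta,\rho\in(0,1)$ and $x\in\overline\Omega$. For
$r\le r_\varepsilon$,
\begin{equation}\label{mono}
 N(x,r/2)\le(1+\varepsilon)N(x,r)+C_\varepsilon(1+kr).
\end{equation}
For $r\le r_\delta$ and $y\in\overline\Omega$ with $|y-x|\le r/4$,
\begin{equation}\label{small-ball}
 M(y,\delta r)\ge e^{-C_\delta(N(x,r)+kr+1)}M(x,2r).
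\end{equation}
Finally,
\begin{equation}\label{global}
 M(x,\rho)\ge e^{-C_\rho(1+k)}\sup_\Omega|u|.
\end{equation}
The positive constants depend only on $\Omega$ and on their subscripts.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{three}]
\step{Step 1. Choice of the weight.}
Write $M_i=M(x,a_ir)$, and let $\phi(t)=t^{-\beta}$ also denote the
radial profile of $\phi$. Set
\begin{equation*}
 \kappa_1=\phi(a_1-3\eta)-\phi(a_2+3\eta),\qquad
 \kappa_2=\phi(a_2+3\eta)-\phi(a_3-3\eta).
\end{equation*}
As $\beta,\eta\to0$, the ratio $\alpha'=\kappa_2/(\kappa_1+\kappa_2)$
tends to $\log(a_3/a_2)/\log(a_3/a_1)$. Fix small $\beta,\eta>0$ with
$\kappa_1,\kappa_2>0$ and $\alpha'\ge\alpha$.

For small $r$ there is $x_0$ with $|x_0-x|\le\eta r$ and
$d(x_0)\ge\eta r$: if $d(x)<\eta r$, move $x$ along the inward normal.
Rescale by $r$ about $x_0$. Then $|v|\le M_i$ on $D\cap B_{a_i-\eta}$.
Put
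\begin{equation*}
 \Ann=\{a_1-3\eta\le|y|\le a_3-2\eta\},\qquad
 \Ann'=\{a_1-2\eta\le|y|\le a_3-3\eta\},
\end{equation*}
and take $\gamma$ and $\Psi$ from Theorem~\ref{carleman}(ii). Below,
$\tau\ge\tau_0=C_0(1+\mu)$ with $C_0$ large. By \eqref{reg} at radius
$\eta r$, on $G=D\cap(\Ann\setminus\Ann')$ we have
\begin{equation}\label{ends}
 \sum_{j=0}^3\tau^{-j}e^{\tau\phi}|\nabla^jv|\le CE,\qquad
 E=e^{\tau\phi(a_1-3\eta)}M_1+e^{\tau\phi(a_3-3\eta)}M_3 .
\end{equation}

\step{Step 2. Cutting off near the boundary.}
Fix $\chi\in C_c^\infty(\Ann^\circ)$ equal to one near $\Ann'$. Fix also a
smooth $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on
$[2,\infty)$. Define
\begin{equation*}
 f=\chi\,\theta(\tau d_r)\,v,\qquad
 L=D\cap\operatorname{supp}\chi\cap\{d_r\le2/\tau\},\qquad
 Y^2=\sum_{j=0}^3\tau^{-2j}\|e^{\tau\phi}\nabla^jv\|_{L^2(L)}^2 .
\end{equation*}
Then $f\in C_c^\infty(D\cap\Ann^\circ)$. Since $Pv=0$, the function $Pf$
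vanishes outside $L\cup G$, and
$|Pf|\le C\sum_{j\le3}\tau^{4-j}|\nabla^jv|$. Thus
$\|e^{\tau\phi}Pf\|\le C\tau^4(Y+E)$ by \eqref{ends}. Moreover, $v=f$ on
$(D\cap\Ann)\setminus(L\cup G)$, and $\Psi\le\phi$ in $D$. Therefore
\eqref{car1} and \eqref{car2} give
\begin{equation}\label{bulk}
 \tau^{-1}\|e^{\tau\phi}v\|_{L^2(D\cap\Ann)}
 +\|e^{\tau\Psi}v\|_{L^2(D\cap\Ann)}\le C_1(Y+E).
\end{equation}

\step{Step 3. Absorbing the layer.}
Let $\varepsilon>0$ and $y\in L$. We apply Lemma~\ref{layer} at the point
$x_0+ry$, with $h=r/\tau$ and $\xi=\nabla\Psi(y)$, so that
$U(z)=v(y+z/\tau)$. By \eqref{dr} and \eqref{transversal}, the conditions
on $\xi$ hold with a fixed $\Lambda$ once $\tau\ge4/\eta$. Let $K$ be the
constant given by the lemma. If $C_0$ is large in terms of $K$, then
$h(1+k)\le(1+\mu)/\tau\le K^{-1}$ and $B_{K/\tau}(y)\subset\Ann$. For
such $C_0$ we also have
\begin{equation*}
 |\tau\Psi(y+z/\tau)-\tau\Psi(y)-\xi\cdot z|\le CK^2/\tau\le1,
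 \qquad |z|<K.
\end{equation*}
Since $\tau\phi\le\tau\Psi+4\gamma$ on $L$, estimate \eqref{layer-est}
implies
\begin{equation*}
 e^{2\tau\phi(y)}\sum_{j=0}^3\tau^{-2j}|\nabla^jv(y)|^2
 \le e^{8\gamma+2}\varepsilon\int_{D\cap\Ann}
 \frac{\tau^n\,e^{2\tau\Psi(\tilde y)}v(\tilde y)^2}
      {(1+\tau|\tilde y-y|)^{n+1}}\,d\tilde y .
\end{equation*}
Integrate over $y\in L$ and use \eqref{bulk}:
\begin{equation*}
 Y^2\le C_2\varepsilon\|e^{\tau\Psi}v\|_{L^2(D\cap\Ann)}^2
 \le C_2C_1^2\varepsilon(Y+E)^2 .
\end{equation*}
The constants $C_1$ and $C_2$ do not depend on $\varepsilon$ or $K$. Fix
$\varepsilon=(4C_2C_1^2)^{-1}$, and then fix $C_0$. We obtain $Y\le E$,
and so $\|e^{\tau\phi}v\|_{L^2(D\cap\Ann)}\le2C_1\tau E$.

\step{Step 4. Choice of $\tau$.}
By \eqref{sup} at radius $\eta r$, for every $\tau\ge\tau_0$,
\begin{align*}
 M_2\le C\tau^{n/2}\|v\|_{L^2(D\cap B_{a_2+2\eta})}
 &\le C\tau^{n/2}\bigl(M_1+\tau e^{-\tau\phi(a_2+2\eta)}E\bigr)\\
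 &\le C\bigl(e^{\kappa_1\tau}M_1+e^{-\kappa_2\tau}M_3\bigr).
\end{align*}
The powers of $\tau$ were absorbed using
$\phi(a_2+2\eta)>\phi(a_2+3\eta)$ and $\kappa_1>0$. The choice
$\tau=\tau_0+(\kappa_1+\kappa_2)^{-1}\log(M_3/M_1)$ gives
$M_2\le Ce^{\kappa_1\tau_0}M_1^{\alpha'}M_3^{1-\alpha'}$. Since
$M_1\le M_3$, we may replace $\alpha'$ by $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{doubling}]
Theorem~\ref{three} with radii $(\frac12,1,2)$ and
$\alpha=1/(2+\varepsilon)$ is equivalent to \eqref{mono}. With radii
$(\delta,\frac54,\frac74)$ and center $y$, it gives
\begin{equation*}
 e^{-N(x,r)}M(x,2r)=M(x,r)\le M(y,\tfrac54r)
 \le Ce^{Ckr}M(y,\delta r)^\alpha M(x,2r)^{1-\alpha},
\end{equation*}
which implies \eqref{small-ball}.

For \eqref{global}, we may assume that $\rho$ is small and
$\sup|u|=1$. If $x,y\in\overline\Omega$ and $|x-y|\le\rho$, the radii
$(1,2,3)$ give $M(y,\rho)\le M(x,2\rho)\le Ce^{Ck}M(x,\rho)^{1/3}$.
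As $\overline\Omega$ is compact and connected, any of its points can be
joined to a maximum point of $|u|$ by at most $C_\rho$ such steps.
\end{proof}

We also need to propagate smallness from the boundary. The next lemma
plays the role of \cite[Lemma~2.2]{LTY}. Allowing seven derivatives in the
boundary data makes it a direct consequence of \eqref{car1}. Put
\begin{equation*}
 J(q,r)=\max_{0\le j\le7}r^j|\nabla^ju(q)|.
\end{equation*}

\begin{lemma}[Cauchy data]\label{cauchy}
There are $r_0,C>0$ such that, for $p\in\partial\Omega$, $r\le r_0$ and
$\tau\ge C(1+kr)$,
\begin{equation*}
 M(p,r/2)\le C\bigl(e^{3\tau}T+e^{-\tau/7}M(p,7r)\bigr),\qquad
 T=\max_{q\in\partial\Omega,\ |q-p|\le6r}J(q,r).
\end{equation*}
\end{lemma}

\begin{proof}
Rescale by $r$ about $p$, and write $M=M(p,7r)$. If $r_0$ is small, then
after a rotation $D$ is given in $B_7$ by $y_n>g(y')$, where $g$ is smooth
and $\|g\|_{C^4}\le1/4$. On $B_5$ define
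\begin{equation*}
 v_0(y)=\sum_{j=0}^3\frac{(y_n-g(y'))^j}{j!}(\partial_n^jv)(y',g(y')),
 \qquad w=(v-v_0)\mathbf 1_D .
\end{equation*}
Then $\|v_0\|_{C^4(B_5)}\le CT$. The derivatives of $v-v_0$ of order at
most three vanish on the graph, so $w\in H^4(B_5)$. By the equation and
\eqref{reg},
\begin{equation*}
 |Pw|\le C\tau^4T,\qquad |\nabla^jw|\le C\tau^3(M+T)\quad(j\le3).
\end{equation*}
Also, $w=0$ on $B_{1/2}(-e_n)$.

Take $\phi=|y+e_n|^{-1}$, and let $\chi$ be a cutoff supported in
$\{\frac13<|y+e_n|<4\}$ and equal to one on
$\{\frac12\le|y+e_n|\le3\}$. Applying \eqref{car1}, translated to $-e_n$,
to $\chi w$ gives
\begin{equation*}
 \|e^{\tau\phi}\chi w\|\le C\bigl(\tau e^{3\tau}T+e^{\tau/3}M\bigr).
\end{equation*}
On $D\cap B_1$ we have $\chi=1$ and $\phi\ge1/2$. Hence
$\|v\|_{L^2(D\cap B_1)}\le C(\tau e^{5\tau/2}T+e^{-\tau/6}M)$, and
\eqref{sup} completes the proof.
\end{proof}

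\section{Nodal measure and sharpness}\label{sec5}

The first two lemmas are standard. They go back to \cite{DF88,Lin91},
and radial projections are used in the same way in \cite{LT}.

\begin{lemma}\label{count}
There are dimensional constants $\kappa\in(0,1/4)$ and $C_n$ as follows.
Let $e_1,\dots,e_n$ be an orthonormal basis, and let
$E=Z_u\cap B_\rho(z)$. Assume one of the following conditions:
\begin{enumerate}
\item[\textup{(i)}] each line parallel to some $e_i$ contains at most $m$
points of $E$;
\item[\textup{(ii)}] there are points
$p_i\in B_\rho(z+\kappa^{-1}\rho e_i)$ such that each line through some
$p_i$ contains at most $m$ points of $E$.
\end{enumerate}
Then $\HH^{n-1}(E)\le C_nm\rho^{n-1}$.
\end{lemma}

\begin{proof}
By scaling, assume $\rho=1$. Since $u$ is analytic, $Z_u$ is covered by
the smooth hypersurfaces
$\{\partial^\alpha u=0,\ \nabla\partial^\alpha u\ne0\}$,
$\alpha\in\mathbb N_0^n$. Let $\pi_i$ be the orthogonal projection along
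$e_i$ in case (i), and the radial projection onto $\partial B_1(p_i)$ in
case (ii). At a point of $B_1(z)$, the fiber of $\pi_i$ has a unit
direction $\omega_i=e_i+O(\kappa)$. On a hypersurface with unit normal
$\mathbf n$, the Jacobian of $\pi_i$ is at least
$c_\kappa|\mathbf n\cdot\omega_i|$. For small $\kappa$, the sum of these
Jacobians is therefore bounded below. The area formula
\cite[\S3.2]{Federer} gives
\begin{equation*}
 \HH^{n-1}(E)\le C\sum_i\int_{\pi_i(B_1(z))}
 \#\bigl(E\cap\pi_i^{-1}(w)\bigr)\,d\HH^{n-1}(w)\le C_nm.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{interior}
There is a dimensional $\delta_0\in(0,1)$ as follows. Suppose that
$B_\rho(z)\subset\Omega$, $G\ge0$, and
$M(y,\delta_0\rho)\ge e^{-G}M(z,\rho)$ for every $y\in B_\rho(z)$. Then
\begin{equation*}
 \HH^{n-1}(Z_u\cap B_{\delta_0\rho}(z))\le C(G+k\rho+1)\rho^{n-1}.
\end{equation*}
\end{lemma}

\begin{proof}
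Put $s=\rho_0\rho/10$ and $\delta_0=\kappa\rho_0/10$, so that
$\delta_0\rho=\kappa s$. Choose $p_i\in B_{\kappa s}(z+se_i)$ with
$|u(p_i)|\ge\frac12e^{-G}M(z,\rho)$. For a real unit vector $\omega$,
estimate \eqref{hol} shows that $t\mapsto u(p_i+t\omega)$ is holomorphic
in $|t|<8s$ and bounded there by $Ce^{k\rho}M(z,\rho)$. By Jensen's
formula, it has at most $C(G+k\rho+1)$ zeros in $|t|\le4s$. Now apply
Lemma~\ref{count}(ii) to $B_{\kappa s}(z)\subset B_{4s}(p_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\step{Step 1. Boundary cubes and a point with large data.}
Cover $\partial\Omega$ by finitely many charts in which
$\Omega=\{x_n>g(x')\}$ with $|\nabla g|\le1$, and put
$F(y,t)=(y,g(y)+t)$. For a closed cube $Q\subset\R^{n-1}$ of side $\ell$
and volume $|Q|=\ell^{n-1}$, define
\begin{gather*}
 \Gamma(Q)=F(Q\times\{0\}),\qquad W(Q)=F(Q\times(0,\ell]),\qquad
 r(Q)=10\sqrt n\,\ell,\\
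 N(Q)=\sup_{x\in\Gamma(Q)}N(x,r(Q)),\qquad \FF(Q)=N(Q)+kr(Q)+1 .
\end{gather*}
The set $\Gamma(Q)\cup W(Q)$ has diameter at most $r(Q)/5$, and $N(Q)$ is
finite by \eqref{global}. We consider only cubes that are small and lie
well inside a chart. We shall use \eqref{mono} for one value of
$\varepsilon$ and \eqref{small-ball} for two values of $\delta$, all
depending only on $\Omega$, so the required size depends only on $\Omega$.

Write $r=r(Q)$, and let $p\in\Gamma(Q)$ lie over the center of $Q$.
Estimate \eqref{small-ball} and Lemma~\ref{cauchy} at radius $\ell/20$
give, for $\tau\ge C(1+kr)$,
\begin{equation*}
 e^{-C\FF(Q)}M(p,2r)\le M(p,\ell/40)
 \le C\Bigl(e^{3\tau}\max_{q\in\Gamma(Q)}J(q,r)+e^{-\tau/7}M(p,2r)\Bigr).
\end{equation*}
Taking $\tau$ to be a large multiple of $\FF(Q)$, we absorb the last term
and find $q\in\Gamma(Q)$ with
\begin{equation}\label{point}
 J(q,r)\ge e^{-C\FF(Q)}M(p,2r).
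\end{equation}

\step{Step 2. The average index decreases.}
Let $A=2^m$, with $m\ge1$ to be chosen. Divide $Q$ into $A^{n-1}$
children of side $\ell/A$, and let $Q_*$ be a child with
$q\in\Gamma(Q_*)$. If $x\in\Gamma(Q_*)$, then
$B_{r/(2A)}(q)\subset B_{r/A}(x)$, so \eqref{reg} gives
\begin{equation*}
 J(q,r)\le CA^7(1+kr)^7M(x,r/A).
\end{equation*}
Since $M(x,r)\le M(p,2r)$, it follows from \eqref{point} that
\begin{equation*}
 \sum_{i=1}^mN(x,2^{-i}r)=\log\frac{M(x,r)}{M(x,r/A)}\le C_3\FF(Q)+5m,
\end{equation*}
where $C_3$ is independent of $m$. Fix $m\ge4C_3$. Then for every
$x\in\Gamma(Q_*)$ there is $i\in\{1,\dots,m\}$ with
\begin{equation}\label{good-scale}
 N(x,2^{-i}r)\le\tfrac14\FF(Q)+5 .
\end{equation}

Put $\sigma=A^{1-n}/4$, and fix $\varepsilon>0$ with
$(1+\varepsilon)^m\le1+\sigma$. Iterating \eqref{mono} gives
\begin{equation*}
 N(x,r/A)\le(1+\sigma)N(x,2^{-i}r)+C(1+kr),\qquad
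 x\in\Gamma(Q),\quad 0\le i\le m.
\end{equation*}
With $i=0$, this shows that every child $Q'$ satisfies
$N(Q')\le(1+\sigma)N(Q)+C(1+kr)$. With $i$ as in \eqref{good-scale}, it
shows that $N(Q_*)\le\frac12N(Q)+C(1+kr)$. As $|Q_*|=4\sigma|Q|$, we
conclude that
\begin{equation}\label{drift}
 \sum_{Q'\text{ child of }Q}N(Q')|Q'|
 \le\bigl((1-\sigma)N(Q)+C(1+kr(Q))\bigr)|Q| .
\end{equation}

\step{Step 3. Cubes with bounded index.}
Call a cube $Q'$ \emph{terminal} if
\begin{equation*}
 \HH^{n-1}(Z_u\cap W(Q'))\le7C_n\,r(Q')^{n-1},
\end{equation*}
with $C_n$ from Lemma~\ref{count}. We claim that for each $K$ there is an
integer $j_K\ge1$ such that every cube with $\FF(Q)\le K$ has a terminal
descendant $j_K$ generations below it.

Rescale by $r$ about $q$, and normalize $M(p,2r)=1$. By \eqref{reg},
$\|v\|_{C^8(D\cap B_1)}\le C_K$. Extend $v$ across $\partial D$ so that
$\|v\|_{C^8(B_{1/2})}\le C_K$. By \eqref{point},
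$|\nabla^jv(0)|\ge c_K$ for some $j\le7$. A nonzero homogeneous polynomial
of degree $j$ is nonzero on all vectors of almost every orthonormal
basis. By compactness of the unit sphere in the space of such polynomials,
there is therefore an orthonormal basis with
$|\partial_{e_i}^jv(0)|\ge c_K'$ for all $i$. These derivatives do not
vanish on a ball $B_{\rho_K}$. By Rolle's theorem, $v$ has at most seven
zeros in $B_{\rho_K}$ on each line parallel to some $e_i$.

Choose $j_K$ with $A^{-j_K}\le\rho_K$, and let $Q'$ be a descendant of
that generation with $q\in\Gamma(Q')$. Then
$W(Q')\subset B_{r(Q')}(q)\subset B_{\rho_Kr}(q)$, so $Q'$ is terminal by
Lemma~\ref{count}(i).

\step{Step 4. Summation.}
Let $V(Q)=F(Q\times[\ell/A,\ell])$ be the upper part of $W(Q)$, and put
$\rho=\ell/(2A)$. If $z\in V(Q)$, then
$B_\rho(z)\subset\Omega\cap B_{r/4}(p)$. By \eqref{small-ball} with
$\delta r=\delta_0\rho$, Lemma~\ref{interior} applies on this ball with
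$G=C\FF(Q)$. A bounded number of the balls $B_{\delta_0\rho}(z)$ cover
$V(Q)$, so
\begin{equation}\label{band}
 \HH^{n-1}(Z_u\cap V(Q))\le C\FF(Q)|Q| .
\end{equation}

Fix a cube $Q_0$, and consider the tree formed by $Q_0$ and its
descendants. Let $\mathcal S$ be the family of maximal terminal cubes in
this tree; they have disjoint interiors. Let $\TT$ be the family of cubes
in the tree that lie in no member of $\mathcal S$. Each point of $W(Q_0)$
has positive height above the graph. It therefore belongs to $V(Q)$ for
some $Q\in\TT$ or to $W(S)$ for some $S\in\mathcal S$. By \eqref{band},
\begin{equation}\label{total}
 \HH^{n-1}(Z_u\cap W(Q_0))\le C\sum_{Q\in\TT}\FF(Q)|Q|+C|Q_0| .
\end{equation}

Let $\TT_j$ consist of the cubes in $\TT$ of generation at most $j$. Each
of them other than $Q_0$ has its parent in $\TT_j$. Summing \eqref{drift}
over this finite family gives
\begin{equation*}
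 \sigma\sum_{Q\in\TT_j}N(Q)|Q|
 \le N(Q_0)|Q_0|+C\sum_{Q\in\TT_j}(1+kr(Q))|Q| .
\end{equation*}
The sum of $kr(Q)|Q|$ over the whole tree is at most $2kr(Q_0)|Q_0|$.
Hence
\begin{equation}\label{sum}
 \sum_{Q\in\TT_j}\FF(Q)|Q|\le C_4\FF(Q_0)|Q_0|+C_4\sum_{Q\in\TT_j}|Q| .
\end{equation}
Take $K=2C_4$. The cubes with $\FF(Q)>K$ contribute to the last term at
most half of the left side. If $Q\in\TT$ and $\FF(Q)\le K$, then Step~3
shows that $Q$ is one of the $j_K$ nearest ancestors of some
$S\in\mathcal S$. The total volume of these cubes is thus at most
\begin{equation*}
 j_KA^{(n-1)j_K}\sum_{S\in\mathcal S}|S|\le C|Q_0| .
\end{equation*}
So the left side of \eqref{sum} is at most $C\FF(Q_0)|Q_0|$, uniformly in
$j$. Now \eqref{total} gives
\begin{equation*}
 \HH^{n-1}(Z_u\cap W(Q_0))\le C\FF(Q_0)|Q_0| .
\end{equation*}

Finitely many fixed sets $W(Q_0)$ cover $\Omega$ outside a compact subset,
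and $\FF(Q_0)\le C(1+k)$ for each of them by \eqref{global}. On the
compact subset, apply Lemma~\ref{interior} to finitely many fixed balls,
with $G=C(1+k)$ by \eqref{global}. Altogether,
$\HH^{n-1}(Z_u)\le C(1+k)\le C_\Omega\lambda^{1/4}$.
\end{proof}

\begin{example}[Sharpness]
The exponent $1/4$ cannot be lowered. As shown in
\cite[Example~5.2]{LTY}, the unit ball has clamped eigenfunctions of the
form $a_m(|x|)\operatorname{Re}(x_1+ix_2)^m$ with $\lambda_m\le Cm^4$.
They vanish on $m$ hyperplanes through the origin, so their nodal measure
is at least $c\lambda_m^{1/4}$.
\end{example}

\end{document}
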